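# Every lattice in PSL₂(ℂ) has primitive-stable presentations of every sufficiently large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every lattice $G<\mathrm{PSL}_2(\mathbb C)$ and every sufficiently large $n$ there is a primitive-stable epimorphism $F_n\to G$. This answers the three questions posed by Minsky and Moriah.

## 1. Introduction

An element of the free group $F_n$ is *primitive* if it belongs to a basis. Following Minsky [Mi], a representation $\rho:F_n\to \mathrm{PSL}_2(\mathbb C)$ is *primitive-stable* if an orbit map from the Cayley tree to $\mathbb H^3$ sends the axes of all primitive elements to uniform quasigeodesics. A *primitive-stable presentation* of rank $n$ of a lattice $G$ is a primitive-stable representation of $F_n$ with image $G$.

### Previous results

Minsky and Moriah [MM] constructed primitive-stable presentations of ranks $n_0+2r$, $r\to\infty$, of closed hyperbolic 3-manifolds $N_r$ that converge geometrically to the complement of a special knot. The lattice changes with the rank. They asked three questions.

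1. Is there a single lattice with primitive-stable presentations of arbitrarily high rank?
2. Is there a lattice with no primitive-stable presentation?
3. Does every primitive-stable presentation of a closed hyperbolic 3-manifold group arise from one side of a Heegaard splitting?

Jeon, Kim, Ohshika and Lecuire [JKOL] characterized primitive stability for discrete faithful representations. Using this, Kim, Lecuire and Ohshika [KLO] proved that Heegaard splittings with bounded subsurface distance and sufficiently large Hempel distance give primitive-stable presentations. To my knowledge, [MM] and [KLO] contain the strongest previous existence results for lattices, and the three questions have remained open.

### New results

**Theorem A.** *Let $G<\mathrm{PSL}_2(\mathbb C)$ be any lattice, cocompact or not, with or without torsion. There is $n_0(G)$ such that for every $n\ge n_0(G)$ there is a primitive-stable epimorphism $F_n\to G$.*

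Thus every lattice answers Question 1 positively, and the answer to Question 2 is no. The threshold must depend on $G$, since $n\geq\operatorname{rank}G$. We do not estimate it.

**Corollary B.** *Let $M$ be a closed orientable non-Haken hyperbolic 3-manifold. For every sufficiently large $n$, the group $\pi_1M$ has a primitive-stable presentation of rank $n$ that does not arise from a Heegaard splitting. So the answer to Question 3 is no.*

*Proof.* By Li [Li], $M$ has only finitely many irreducible Heegaard splittings up to isotopy. Every splitting of large genus is therefore reducible. Since $M$ is irreducible, such a splitting is stabilized [Wa]. The epimorphism given by either side of a stabilized splitting kills a primitive element, so it is not primitive-stable. Now apply Theorem A. ∎

The main theorem of [MM] follows too, with an arbitrary cusped limit and with no parity restriction on the ranks.

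**Corollary C.** *Let $N$ be any orientable cusped hyperbolic 3-manifold of finite volume. For all large $n$ there is a closed hyperbolic 3-manifold $N_n$ whose group has a primitive-stable presentation of rank $n$, such that $N_n\to N$ geometrically.*

*Proof.* By Thurston's Dehn filling theorem there are closed hyperbolic manifolds $M_i\to N$. Put $N_n=M_{i(n)}$, where $i(n)$ is the largest $i\le n$ with $n_0(\pi_1M_i)\le n$. ∎

A primitive-stable representation is faithful and convex cocompact on every proper free factor [Mi]. This gives a further consequence.

**Corollary D.** *For every lattice $G$ and all large $n$, there is a generating $n$-tuple of $G$ such that, in every Nielsen equivalent tuple, any $n-1$ entries freely generate a Schottky group.*

Weidmann [Go, Question 7.2] suggested closed non-Haken 3-manifold groups as possible examples of groups with only finitely many irreducible Nielsen classes of generating tuples. By Corollary D, no lattice in $\mathrm{PSL}_2(\mathbb C)$ has that property.

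### Outline

Let $H$ be the fundamental group of a surface with one boundary curve $c$. No cyclically reduced primitive word of $H*\langle\tau\rangle$ contains $\tau c^l\tau^{-1}$ with $l\neq0$ (§3). We map $H*\langle\tau\rangle$ to $G$ so that $H$ and $\tau c\tau^{-1}$ generate $G$, while all words avoiding these subwords are uniformly quasigeodesic.

The group $H$ lies in a closed surface subgroup of $G$ that contains prescribed elements and has a controlled limit set (§§5–7). To reach every large rank, rather than an arithmetic progression of ranks, we also attach one-holed tori to the surface. Each one raises the rank by one.

The use of Whitehead's lemma to prove primitive stability is due to Minsky [Mi]. Lemma 4.2 is a form of the combination theorems of Gitik [Gi] and Baker–Cooper [BC]. The idea of finding surfaces in the boundary of a convex combination appears in [BC] and [CF].

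## 2. Conventions and quoted results

Fix the lattice $G$ and a point $o\in\mathbb H^3$. Write $|g|=d(o,go)$ and $[a,b]=aba^{-1}b^{-1}$. For each $R$, only finitely many $g\in G$ have $|g|\le R$.

Let $(x|y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$, and put $(g|h)=(go|ho)_o$. Fix $\delta>0$ such that for all points of $\mathbb H^3$,
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta. \tag{2.1}$$
If two subsets of $\mathbb H^3$ have no common accumulation point in $S^2=\partial\mathbb H^3$, then the Gromov products at $o$ between their points are bounded.

For $L\le G$, let $\Lambda_L$ be the limit set and $\Omega_L=S^2\setminus\Lambda_L$. In this paper *convex cocompact* means torsion-free with quasiconvex orbits. Such a group is finitely generated, its orbit map is a quasi-isometric embedding that identifies $\partial L$ with $\Lambda_L$, and $\Omega_L/L$ is compact. A *Schottky group* is a nontrivial free convex cocompact group; it may be cyclic.

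A *disc* is a closed round disc in $S^2$. A disc $D\subset\Omega_L$ is *free for $L$* if $\ell D\cap D=\emptyset$ for all $\ell\in L\setminus\{1\}$.

We use four classical facts.

**(F1)** For any discs $D,D'$ there is $g\in G$ with $g(S^2\setminus\operatorname{int}D)\subset\operatorname{int}D'$. This holds because the fixed-point pairs of loxodromics of $G$ are dense in $S^2\times S^2$. The analogous statement holds for half-planes in $\mathbb H^2$ and a cocompact Fuchsian group.

**(F2)** *Klein combination* [Ma]. Let $L_1,L_2$ be nontrivial convex cocompact groups. Let $D_i$ be free for $L_i$, with $\operatorname{int}D_1\cup\operatorname{int}D_2=S^2$. Then $L=\langle L_1,L_2\rangle=L_1*L_2$ is convex cocompact, and $\Omega_L\supset\Omega_{L_i}\setminus L_iD_i$. The surface $\Omega_L/L$ is obtained by removing the image of $\operatorname{int}D_i$ from $\Omega_{L_i}/L_i$, for $i=1,2$, and joining the results by the annulus $D_1\cap D_2$.

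**(F3)** (Thurston; see [Mo].) If $L$ is convex cocompact and $\Omega_L\ne\emptyset$, then every finitely generated subgroup of $L$ is convex cocompact.

**(F4)** If $L$ is convex cocompact, then a component of $\Lambda_L$ with more than one point is the limit set of its stabilizer. This stabilizer is a one-ended free factor of $L$, and so is convex cocompact. This is the standard description of the boundary of a free product (see [MS]), applied to the Grushko decomposition of $L$.

We also use the following theorems.

**(U)** *Ubiquity* (Kahn–Markovic [KM], Cooper–Futer [CF, Theorem 1.1]; see also Kahn–Wright [KW]). For every open annulus in $S^2$ bounded by two disjoint round circles, $G$ contains a closed quasi-Fuchsian surface group whose limit set is a Jordan curve in the annulus separating its two boundary circles.

**(S)** *Separability* (Agol [Ag], Wise [Wi]). Every finitely generated $J\le G$ is an intersection of finite-index subgroups. Consequently, if $J\le L\le G$ and $R>0$, there is a finite-index subgroup $L'\le L$ containing $J$ such that $|\ell|\ge R$ for all $\ell\in L'\setminus J$.

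Both statements pass to $G$ from a torsion-free subgroup of finite index.

**(Sc)** (Scott [Sc].) Let $Y\to S$ be a connected cover of a closed surface, with $\pi_1Y$ finitely generated. Every compact subset of $Y$ embeds in some intermediate finite cover of $S$.

## 3. A blocking word

Let $w$ be a cyclically reduced word in a basis $X$. Its *Whitehead graph* $\mathrm{Wh}(w)$ has vertex set $X^{\pm1}$, and an edge from $x$ to $y^{-1}$ for each two-letter cyclic subword $xy$ of $w$. Call a graph *2-connected* if it is connected and has no cut vertex. Whitehead's lemma [Wh] says that if $|X|\ge2$ and $\mathrm{Wh}(w)$ is 2-connected, then $w$ is not primitive.

For graphs with at least three vertices, 2-connectedness is preserved by subdividing an edge. It is also preserved by attaching a new path with its ends at two distinct vertices.

The next lemma is an analogue of the known fact that $x_1^{-1}x_2x_1$ is not a subword of a cyclically reduced primitive word of $F_2$ (see [KOOS]).

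**Lemma 3.1.** *Let $|X|\ge2$, and let $c\in F(X)$ be cyclically reduced with $\mathrm{Wh}(c)$ 2-connected. Let $w$ be a cyclically reduced primitive word of $F(X)*\langle\tau\rangle$. Then the periodic word $\cdots www\cdots$ has no subword $\tau c^l\tau^{-1}$ with $l\ne0$.*

*Proof.* Suppose it has one. Write $w$ cyclically as $\tau^{\epsilon_1}f_1\cdots\tau^{\epsilon_m}f_m$, with $\epsilon_i=\pm1$ and $f_i\in F(X)$. Both signs occur, so there is also a cyclic subword $\tau^{-1}f\tau$ with $1\neq f\in F(X)$. Write $f=uf'u^{-1}$ with $f'$ cyclically reduced.

Apply the automorphism that fixes $X$ and sends $\tau$ to $u\tau$. A syllable $f_i$ between $\tau$ and $\tau^{-1}$ is unchanged. A syllable between $\tau^{-1}$ and $\tau$ becomes $u^{-1}f_iu$. So no letter $\tau^{\pm1}$ cancels, and we obtain a cyclically reduced primitive word $w'$ with cyclic subwords $\tau c^l\tau^{-1}$ and $\tau^{-1}f'\tau$.

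The first subword shows that $\mathrm{Wh}(w')$ contains $\mathrm{Wh}(c)$ with one edge subdivided by the vertex $\tau$. The second joins the only remaining vertex, $\tau^{-1}$, to the last letter of $f'$ and to the inverse of its first letter. These two vertices are distinct because $f'$ is cyclically reduced. Hence $\mathrm{Wh}(w')$ is 2-connected, contradicting Whitehead's lemma. ∎

## 4. Broken geodesics

The first lemma is standard.

**Lemma 4.1.** *Let $x_0,\dots,x_m\in\mathbb H^3$, $m\geq1$, satisfy $(x_{i-1}|x_{i+1})_{x_i}\le C$ for $0<i<m$. Suppose that every segment $[x_i,x_{i+1}]$ other than the first and last has length greater than $2C+3\delta$. Then*
$$d(x_0,x_m)\ge\sum_i d(x_i,x_{i+1})-2(m-1)(C+\delta).$$
*Moreover, $[x_0,x_m]$ and $\bigcup_i[x_i,x_{i+1}]$ are within Hausdorff distance $C'$, where $C'$ depends only on $C$.*

*Proof.* We show by induction that $(x_0|x_{i+1})_{x_i}\le C+\delta$ for $0<i<m$. The case $i=1$ is given. For $i>1$, the inductive hypothesis gives
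$$(x_0|x_{i-1})_{x_i}=d(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}>C+\delta,$$
and (2.1) completes the step. Summing yields the length estimate.

By symmetry, $(x_i|x_m)_{x_{i+1}}\le C+\delta$ for $0<i<m-1$, so $(x_{i+1}|x_m)_{x_i}>C+2\delta$ for these $i$. By (2.1), $(x_0|x_m)_{x_i}\le C+2\delta$ for all $0<i<m$. Thus each $x_i$ is uniformly close to $[x_0,x_m]$. The last assertion follows from convexity of the distance function. ∎

**Lemma 4.2.** *Let $L_1,L_2\le G$ be convex cocompact, and let $U$ be an open neighbourhood of $\Lambda_{L_1}\cup\Lambda_{L_2}$ in $S^2$. There is a convex cocompact $L\le G$ with*
$$L_1\cap L_2\le L,\qquad \Lambda_{L_1}\cup\Lambda_{L_2}\subset\Lambda_L\subset U.$$

*Proof.* Put $J=L_1\cap L_2$. We first show that a point within bounded distance of both $L_1o$ and $L_2o$ is within bounded distance of $Jo$. If it is near $\ell_1o$ and $\ell_2o$, then $\ell_1^{-1}\ell_2$ lies in a fixed finite set. For each value that occurs, fix one expression $m_1^{-1}m_2$ of it with $m_i\in L_i$. Then $\ell_1m_1^{-1}=\ell_2m_2^{-1}\in J$, which proves the assertion. In particular $Jo$ is quasiconvex, so $J$ is finitely generated.

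Next, let $g$ lie in one of the two groups and $g'$ in the other, with $g$ shortest in $Jg$. The point of $[o,go]$ at distance $(g|g')$ from $o$ is uniformly close to both orbits. So it is within a uniform distance $C$ of some $jo$ with $j\in J$. Hence $|g|\le|j^{-1}g|\le C+|g|-(g|g')$, that is,
$$(g|g')\le C. \tag{4.1}$$

Let $R>2C+3\delta$. By (S), choose finite-index subgroups $L_i'\le L_i$ containing $J$ whose elements outside $J$ have length at least $R$. Let $L=\langle L_1',L_2'\rangle$.

An element $g\notin J$ of $L_1'*_JL_2'$ is a product $g_1\cdots g_m$ of elements taken alternately from $L_1'\setminus J$ and $L_2'\setminus J$. By moving elements of $J$ to the left, we may assume that $g_i$ is shortest in $Jg_i$ for $i\ge2$. By (4.1), Lemma 4.1 applies to the points $g_1\cdots g_io$.

It follows that $go\ne o$. So $L\cong L_1'*_JL_2'$, and $L$ is torsion-free. It also follows that $[o,go]$ stays uniformly close to $Lo$. So $L$ is convex cocompact.

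Finally, $[o,go]$ passes within $C'$ of $g_1o$, a point of $L_1o\cup L_2o$ at distance at least $R$ from $o$. The constant $C'$ is independent of $R$. So for large $R$, all these points $go$ lie in an arbitrarily small neighbourhood of $\Lambda_{L_1}\cup\Lambda_{L_2}$ in $\mathbb H^3\cup S^2$. Since also $\Lambda_J\subset\Lambda_{L_1}$, we get $\Lambda_L\subset U$. The other inclusion holds because $\Lambda_{L_i'}=\Lambda_{L_i}$. ∎

**Lemma 4.3.** *Let $K\le G$ be convex cocompact, and let $\Xi=\Xi^{-1}\subset G$. Suppose that*

*(a) $\xi\Lambda_K\cap\Lambda_K=\emptyset$ for every $\xi\in\Xi$;*

*(b) $\Xi o$ has no accumulation point in $\Lambda_K$.*

*Then there is $R>0$ with the following property. If $\xi_1,\dots,\xi_m\in\Xi$ and $g_0,\dots,g_m\in K$, with $|g_i|\ge R$ for $0<i<m$, then*
$$|g_0\xi_1g_1\cdots\xi_mg_m|\ \ge\ \tfrac12\Big(\sum|g_i|+\sum|\xi_i|+m\Big)-R.$$

*Proof.* We first find $C>0$ such that
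$$|g\xi g'|\ge|g|+|\xi|+|g'|-C\qquad(g,g'\in K,\ \xi\in\Xi). \tag{4.2}$$
By (b), all products $(g|\xi)$ are bounded by some $C_0$. If $|\xi|>2C_0+3\delta$, apply Lemma 4.1 to $o,\ go,\ g\xi o,\ g\xi g'o$. For each of the finitely many other $\xi$, (a) implies that $(g^{-1}|\xi g')$ is bounded independently of $g,g'$. This proves (4.2).

Put $D=2C+4\delta+1$ and $R=2D$. Let $\sigma_0=g_0$ and $\sigma_i=\xi_ig_i$ for $i\geq1$. By (4.2),
$$(g_i^{-1}|\sigma_{i+1})\le C/2\qquad(0\le i<m).$$
For $0<i<m$, (4.2) also gives
$$(g_i^{-1}|\sigma_i^{-1})=\tfrac12\big(|g_i|+|\xi_ig_i|-|\xi_i|\big)\ge R-C/2>C/2+\delta.$$
By (2.1), therefore, $(\sigma_i^{-1}|\sigma_{i+1})\le C/2+\delta$ for $0\le i<m$. Also $|\sigma_i|\ge R-C>C+5\delta$ for $0<i<m$. Lemma 4.1 and (4.2) now give
$$|\sigma_0\cdots\sigma_m|\ge\sum|\sigma_i|-m(C+4\delta)\ge\sum|g_i|+\sum|\xi_i|+m-mD.$$
Since $\frac12\sum|g_i|\ge(m-1)D$, the result follows. ∎

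## 5. Surface subgroups containing prescribed Schottky groups

A *spine* for a Schottky group $Q$ is a finite, piecewise smooth graph $Z\subset\Omega_Q/Q$ whose full preimage $\widetilde Z\subset\Omega_Q$ is a tree. Equivalently, $Z$ is connected and $\pi_1Z\to Q$ is an isomorphism. Put
$$\widehat Z=\widetilde Z\cup\Lambda_Q .$$

The group $Q$ acts freely and cocompactly on $\widetilde Z$, and $\Lambda_Q=\partial Q$. Hence $\widehat Z$ is the end compactification of a locally finite tree. It is compact, contractible and one-dimensional. So $S^2\setminus\widehat Z$ is open and dense, and by Alexander duality it is connected.

**Proposition 5.1.** *For $1\le i\le r$, let $Q_i\le G$ be a Schottky group with spine $Z_i$, and let $C_i\subset S^2\setminus\widehat Z_i$ be compact. Then there are*

- *a convex cocompact group $K\le G$,*
- *a $K$-invariant domain $\Delta\subset\Omega_K$, conformally equivalent to $\mathbb H^2$, with $\Delta/K$ a closed surface, and*
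- *elements $w_1=1,w_2,\dots,w_r\in G$,*

*such that $w_iQ_iw_i^{-1}\le K$ and $w_iC_i\subset\Delta$ for every $i$.*

*Proof.* **Step 1: reduction to $r=1$.** For $i=1,2$, choose a small disc $D_i$, free for $Q_i$, whose image in $\Omega_{Q_i}/Q_i$ is disjoint from $Z_i$ and is joined to $Z_i$ by a short arc. Take the disc and the arc so close to $Z_i$ that they miss the image of $C_i$.

By (F1), choose $w\in G$ with $\operatorname{int}D_1\cup w\operatorname{int}D_2=S^2$. By (F2), $Q=Q_1*wQ_2w^{-1}$ is Schottky, and $\Omega_Q/Q$ is the connected sum of the two quotient surfaces. Join the two short arcs across the connecting annulus. The resulting arc, together with $Z_1$ and $Z_2$, is a spine $Z$ for $Q$. The compact set $C=C_1\cup wC_2$ misses $\widehat Z$.

Replace the first two triples by $(Q,Z,C)$ and repeat. It remains to treat a single triple $(Q,Z,C)$.

**Step 2: a connected union of quasicircles.** The set $S^2\setminus\widehat Z$ is open, connected and $Q$-invariant. We may therefore enlarge $C$ so that it is connected and contains a point $z$ together with the images of $z$ under a generating set of $Q$. The set $W=\Omega_Q\setminus QC$ is open and $Q$-invariant, and it contains $\widetilde Z$.

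Choose finitely many discs $E_1,\dots,E_m\subset W$, free for $Q$, such that the $Q$-translates of their interiors cover $\widetilde Z$. Discard discs until the family is minimal. Then every $qE_i$ meets $\widetilde Z$ in its interior, and none of the discs $qE_i$ contains another. No two of them cover $S^2$, since they miss $C$. Thus, whenever the interiors of two distinct discs meet, their boundary circles cross transversally.

Since $\widetilde Z$ is connected, any two of the circles $q\,\partial E_i$ are joined by a chain of crossing circles. By proper discontinuity, there are only finitely many $Q$-orbits of crossing pairs.

By (U), choose a closed quasi-Fuchsian group $K_i\le G$ whose limit set is an essential Jordan curve in a thin annulus about $\partial E_i$. Essential Jordan curves in sufficiently thin annuli about two crossing circles must intersect. So, if the annuli are thin enough, the $Q$-invariant set
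$$\Gamma=\bigcup_{q\in Q}\ \bigcup_{i=1}^m q\Lambda_{K_i}$$
is connected. We may also assume that $\Lambda_{K_i}\subset\operatorname{int}E_i^+$, where $E_i^+\subset W$ is a slightly larger disc than $E_i$ that is still free for $Q$.

**Step 3: a group with connected limit set.** Choose a disc $E_i^-\subset\Omega_{K_i}$ with $\operatorname{int}E_i^+\cup\operatorname{int}E_i^-=S^2$. By proper discontinuity and residual finiteness, we may replace $K_i$ by a finite-index subgroup for which $E_i^-$ is free. This does not change $\Lambda_{K_i}$. By (F2), $L_i=\langle Q,K_i\rangle$ is convex cocompact and $\Lambda_{L_i}\cap C=\emptyset$.

Apply Lemma 4.2 successively to $L_1,\dots,L_m$, with $U=S^2\setminus C$. We obtain a convex cocompact group $L\ge Q$ with $\Gamma\subset\Lambda_L$ and $\Lambda_L\cap C=\emptyset$.

The component of $\Lambda_L$ containing $\Gamma$ is $Q$-invariant. Let $L_0$ be its stabilizer in $L$. By (F4), $L_0$ is convex cocompact, contains $Q$, and has connected limit set disjoint from $C$.

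**Step 4: the surface.** Let $\Delta$ be the component of $\Omega_{L_0}$ containing $C$, and let $K$ be its stabilizer in $L_0$. Since $\Lambda_{L_0}$ is connected and has more than one point, $\Delta$ is conformally equivalent to $\mathbb H^2$. The quotient $\Delta/K$ is a component of $\Omega_{L_0}/L_0$, so it is a closed surface. By (F3), $K$ is convex cocompact.

For each chosen generator $q$ of $Q$ we have $qz\in q\Delta\cap\Delta$. Hence $q\Delta=\Delta$, and $Q\le K$. ∎

## 6. The configuration inside the lattice

A group $K$ as in Proposition 5.1 acts on $\Delta\cong\mathbb H^2$ as a cocompact Fuchsian group. Quotients of $\mathbb H^2$ below refer to this action. Limit sets and lengths $|g|$ always refer to the action on $\mathbb H^3$.

**Proposition 6.1.** *There are a convex cocompact closed surface group $K\le G$ with limit set $\Lambda$, Schottky subgroups $A,B\le K$, a rank-two Schottky group $P\le G$, and elements $c\in B$, $y\in K\cap P$ and $t\in G$, with the following properties.*

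1. *The convex core of $\mathbb H^2/B$ is a one-holed torus, whose boundary is represented by $c$.*
2. *$G=\langle A,\ tct^{-1}\rangle$.*
3. *$t\Lambda\cap\Lambda=\emptyset$, and $at\Lambda\cap t\Lambda=\emptyset$ for all $a\in A\setminus\{1\}$.*
4. *$y$ is the commutator of a basis of $P$. Moreover $\Lambda\cap\Lambda_P=\Lambda_{\langle y\rangle}$, and $p\Lambda\cap\Lambda=\emptyset$ for all $p\in P\setminus\langle y\rangle$.*

*Proof.* **A one-holed torus.** Choose a classical Schottky group $B_0\le G$ of rank two. Its Kleinian manifold is a genus-two handlebody, which is the product of a one-holed torus and an interval. So $\Omega_{B_0}/B_0$ contains a one-holed torus whose fundamental group maps isomorphically to $B_0$.

Let $Z_B$ be a spine in the interior of this torus, and let $\gamma$ be the boundary of the torus. Let $c_0\in B_0$ represent $\gamma$; it is the commutator of a basis. Let $\widetilde\gamma\subset\Omega_{B_0}$ be the $c_0$-invariant lift of $\gamma$. Let $\widetilde N\supset\widetilde\gamma$ be the corresponding lift of an open annular neighbourhood of $\gamma$. Then
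$$b\big(\widetilde N\cup\Lambda_{\langle c_0\rangle}\big)\cap\big(\widetilde N\cup\Lambda_{\langle c_0\rangle}\big)=\emptyset\qquad(b\in B_0\setminus\langle c_0\rangle). \tag{6.1}$$
Indeed, distinct lifts of the annulus are disjoint subsets of $\Omega_{B_0}$. Also, $\langle c_0\rangle$ is a maximal cyclic subgroup of the free group $B_0$, so $c_0$ and $bc_0b^{-1}$ have no common fixed point.

**The group $A$.** Put $O=S^2\setminus\widehat Z_B$, which is open, dense and connected. Let $s_1,\dots,s_m$ be nontrivial elements generating $G$. Choose points $x_i,x_i'$ such that the $4m$ points
$$x_i,\qquad s_i^{-1}x_i,\qquad x_i',\qquad c_0x_i'$$
are distinct and lie in $O$. Choose discs $D_i,D_i'$ about $x_i,x_i'$ so small that the $4m$ discs $D_i,\ s_i^{-1}D_i,\ D_i',\ c_0D_i'$ are disjoint and lie in $O$.

By (F1), after replacing $D_i'$ by a smaller disc inside it, there is $u_i\in G$ with $u_i(S^2\setminus\operatorname{int}D_i)=D_i'$. The element $v_i=c_0u_is_i$ then maps $S^2\setminus\operatorname{int}(s_i^{-1}D_i)$ onto $c_0D_i'$. So
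$$A=\langle u_1,v_1,\dots,u_m,v_m\rangle$$
is a classical Schottky group on these $4m$ discs. Since $s_i=u_i^{-1}c_0^{-1}v_i$, we have
$$G=\langle A,c_0\rangle. \tag{6.2}$$

Let $\Phi$ be the complement of the $4m$ discs. It is open, it contains $\widehat Z_B$, and its $A$-translates are pairwise disjoint. The set $O\cap\Phi$ is connected. In it, draw an embedded star with one leg ending on each of the $4m$ circles, with endpoints paired by the generators $u_i,v_i$. The star projects to a spine $Z_A$ for $A$.

The set $\widehat Z_A$ lies in the union of the star and the discs, so it misses $\widehat Z_B$. Choose disjoint open sets $U_A\supset\widehat Z_A$ and $U_B\supset\widehat Z_B$ with $U_B\subset\Phi$.

**The group $K$.** Apply Proposition 5.1 to the following three triples.

- $Q_1=A$, with spine $Z_A$, and $C_1=S^2\setminus U_A$.
- $Q_2=B_0$, with spine $Z_B$. Here $C_2$ is the union of $S^2\setminus U_B$ and a compact subarc of $\widetilde\gamma$ whose $\langle c_0\rangle$-translates cover $\widetilde\gamma$.
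- $Q_3=\langle c_0\rangle$, with spine $\widetilde\gamma/\langle c_0\rangle$. Here $C_3$ is a compact set with $\langle c_0\rangle C_3=\Omega_{\langle c_0\rangle}\setminus\widetilde N$.

We obtain $K,\Delta,w_2,w_3$. Put
$$t=w_2^{-1},\quad B=t^{-1}B_0t,\quad c=t^{-1}c_0t,\quad P=w_3B_0w_3^{-1},\quad y=w_3c_0w_3^{-1}.$$

Property (2) is (6.2). Since $\Lambda$ misses $\Delta$, we have $\Lambda\subset U_A$ and $t\Lambda\subset U_B\subset\Phi$, which gives (3). The set $w_3^{-1}\Lambda$ is $c_0$-invariant and misses $C_3$. So it lies in $\widetilde N\cup\Lambda_{\langle c_0\rangle}$. Together with (6.1) and $\widetilde N\subset\Omega_{B_0}$, this gives (4).

Finally, $t^{-1}\widetilde\gamma$ lies in $\Delta$ and projects to a simple closed curve in $\Delta/B$ representing $c$. This curve is essential and null-homologous. Since $B$ is free of rank two, the convex core of $\Delta/B$ is a pair of pants or a one-holed torus. A pair of pants contains no such curve. In a one-holed torus every such curve is parallel to the boundary. This proves (1). ∎

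Fix these data from now on. Let $\Xi_P$ be the set of elements $p\in P\setminus\langle y\rangle$ that minimize $|\cdot|$ in their double coset $\langle y\rangle p\langle y\rangle$. Put
$$\Xi=\{t,t^{-1}\}\ \cup\ t^{-1}\big(A\setminus\{1\}\big)t\ \cup\ \Xi_P .$$

**Lemma 6.2.** *The pair $K,\Xi$ satisfies the hypotheses of Lemma 4.3.*

*Proof.* The set $\Xi$ is symmetric, and (a) follows from Proposition 6.1(3) and (4).

For (b), the set $t^{-1}Ato$ accumulates only on $t^{-1}\Lambda_A\subset t^{-1}\Lambda$, which misses $\Lambda$. The set $\Xi_Po$ accumulates only on $\Lambda_P$. It also lies in the Dirichlet domain of $\langle y\rangle$ centred at $o$, whose closure contains neither fixed point of $y$. By Proposition 6.1(4), it has no accumulation point in $\Lambda$. ∎

Fix the constant $R$ that Lemma 4.3 provides for $K$ and $\Xi$.

## 7. Finite covers of the surface

Let $S=\mathbb H^2/K$. For a nontrivial finitely generated subgroup $J\le K$ of infinite index, and for $r>0$, let $X_r(J)\subset\mathbb H^2/J$ be the closed $r$-neighbourhood of the convex core. It is a compact surface, and its complement is a finite union of funnels.

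**Lemma 7.1.** *Let $J_1,\dots,J_m$ be such subgroups, not necessarily distinct, and let $r>0$. There is a connected finite cover $S'\to S$ such that the maps $X_r(J_i)\to S$ lift to embeddings in $S'$ with disjoint images and connected complement.*

*Proof.* List the complementary funnels of all the $X_r(J_i)$ as $V_1,\dots,V_N$. In each funnel choose two embedded closed half-planes at positive distance from each other. For $1\le l<N$ we join $V_l$ to $V_{l+1}$ as follows, using each half-plane at most once.

Lift one half-plane from each of the two funnels to $U,U'\subset\mathbb H^2$. By (F1), after shrinking $U'$, there is $k\in K$ with $k(\mathbb H^2\setminus\operatorname{int}U)=U'$. Delete the interiors of the two half-planes from the funnels, and glue their boundary lines by $k$.

The resulting surface $Y$ is connected, complete and hyperbolic, and $\pi_1Y$ is finitely generated. It has a local isometry to $S$, so it covers $S$. It contains the $X_r(J_i)$ disjointly, with connected complement.

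Choose a compact connected set $Y_0\subset Y\setminus\bigcup\operatorname{int}X_r(J_i)$ containing every $\partial X_r(J_i)$. By (Sc), the set $Y_0\cup\bigcup X_r(J_i)$ embeds in an intermediate finite cover $S'$. Every component of $S'\setminus\bigcup\operatorname{int}X_r(J_i)$ contains a boundary curve of some $X_r(J_i)$, and hence contains $Y_0$. So there is only one component. ∎

We use indices $*,0,1,2,\dots$, and put
$$J_*=B,\qquad J_0=A,\qquad J_i=\langle y\rangle\quad(i\ge1).$$

**Proposition 7.2.** *Every sufficiently large integer $n$ can be written as $n=2\nu+j+1$, with $\nu\ge1$ and $0\le j\le\nu$, so that the following holds. There are a subgroup $H\le K$ with free basis $a_1,b_1,\dots,a_\nu,b_\nu$, and elements $k_*=1,k_0,k_1,\dots,k_j\in K$, such that:*

1. *$c=[a_1,b_1]\cdots[a_\nu,b_\nu]$ and $H\cap B=\langle c\rangle$.*
2. *$k_0Ak_0^{-1}\le H$, and $a_i=k_iy^{\pm1}k_i^{-1}$ for $1\le i\le j$.*
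3. *If $\alpha,\beta\in\{*,0,\dots,j\}$ and $g\in k_\alpha^{-1}Hk_\beta$ has $|g|<R$, then $\alpha=\beta$ and $g\in J_\alpha$.*

*Proof.* Fix $x\in\mathbb H^2$. Let $\widetilde X_\alpha\subset\mathbb H^2$ be the preimage of $X_r(J_\alpha)$. Choose $r$ so large that each $\widetilde X_\alpha$ contains the finite set $\{gx:g\in K,\ |g|<R\}$. This set includes $x$.

Apply Lemma 7.1 to the four groups $B,A,\langle y\rangle,\langle y\rangle$. Let the resulting cover $S'$ have genus $\kappa+1$, so $\kappa\ge1$. For large $n$, write
$$n-1=2\kappa d+j,\qquad 0\le j<2\kappa\le d.$$

Cut $S'$ along the core curve of the fourth subsurface, and glue $d$ copies cyclically. This gives a connected cover $S_d$ of genus $\kappa d+1$. It contains $d$ copies of each of the first three subsurfaces. These copies are all disjoint and have connected complement.

Select one copy $X_*$ of $X_r(B)$, one copy $X_0$ of $X_r(A)$, and $j$ copies $X_1,\dots,X_j$ of $X_r(\langle y\rangle)$. Write $S_d=\mathbb H^2/K_d$. By covering theory, each inclusion $X_\alpha\to S_d$ has the form $J_\alpha z\mapsto K_dk_\alpha z$ for some $k_\alpha\in K$ with $k_\alpha J_\alpha k_\alpha^{-1}\le K_d$. After conjugating $K_d$, we may take $k_*=1$. We remain free to multiply the other $k_\alpha$ on the left by elements of $K_d$.

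Suppose that $g=k_\alpha^{-1}hk_\beta$ with $h\in K_d$ and $|g|<R$. Then
$$k_\alpha gx=hk_\beta x\in k_\alpha\widetilde X_\alpha\cap hk_\beta\widetilde X_\beta .$$
The selected subsurfaces are disjoint, so $\alpha=\beta$. Since $X_\alpha$ is embedded, the points $gx$ and $x$ lie in the same $J_\alpha$-orbit. As $K$ acts freely on $\mathbb H^2$, we get $g\in J_\alpha$. Thus (3) holds for every subgroup $H\le K_d$.

By Proposition 6.1(1), the convex core $T\subset X_*$ is a one-holed torus with boundary $c$. The surface $\Sigma=S_d\setminus\operatorname{int}T$ has one boundary component and genus $\nu=\kappa d$. Let $\widetilde\Sigma\subset\mathbb H^2$ be the component of its preimage that has the axis of $c$ as a boundary line. Let $H$ be the stabilizer of $\widetilde\Sigma$ in $K_d$. Then $K_d=H*_{\langle c\rangle}B$, so $H\cap B=\langle c\rangle$.

For $\alpha\ne*$, choose $k_\alpha$ so that $k_\alpha\widetilde X_\alpha\subset\widetilde\Sigma$. Then $k_\alpha J_\alpha k_\alpha^{-1}\le H$.

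The core curves of $X_1,\dots,X_j$ are disjoint, and their union does not separate $\Sigma$. By the classification of surfaces, $H$ has a basis with $c=\prod_{i=1}^\nu[a_i,b_i]$ in which $a_i$ is conjugate in $H$ to $k_iy^{\pm1}k_i^{-1}$ for $1\le i\le j$. Multiplying $k_i$ on the left by an element of $H$ turns this conjugacy into an equality. ∎

## 8. Proof of Theorem A

Let $n$ be large, and take the data of Proposition 7.2.

### The epimorphism

Let
$$X=\{p_i,q_i:1\le i\le j\}\ \cup\ \{a_i:j<i\le\nu\}\ \cup\ \{b_i:1\le i\le\nu\},$$
where $p_i,q_i$ are new letters. The free group $F=F(X)*\langle\tau\rangle$ has rank $2\nu+j+1=n$. Define $\rho:F\to G$ as follows.

- The letters $a_i$ (for $i>j$) and $b_i$ go to the elements of $H$ with the same names.
- For $i\le j$, the pair $(p_i,q_i)$ goes to a basis of $k_iPk_i^{-1}$ whose commutator is $a_i=k_iy^{\pm1}k_i^{-1}$. Such a basis exists by Proposition 6.1(4).
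- $\rho(\tau)=k_0t$.

Map $H$ to $F(X)$ by sending $a_i$ to $[p_i,q_i]$ for $i\le j$, and each other basis element to the letter with the same name. The composite of this map with $\rho$ is the inclusion $H\le G$. We may therefore regard $H$ as a subgroup of $F(X)$ on which $\rho$ is the identity. The group $F(X)$ is generated by $H$ and the groups $P_i=\langle p_i,q_i\rangle$.

The image of $\rho$ contains $k_0Ak_0^{-1}$ and the element $\rho(\tau c\tau^{-1})=k_0(tct^{-1})k_0^{-1}$. By Proposition 6.1(2), **$\rho$ is surjective**.

### Subwords of primitive axes

In the standard basis of $H$, the Whitehead graph of $\prod[a_i,b_i]$ is a cycle through all $4\nu$ vertices. Substituting $p_iq_ip_i^{-1}q_i^{-1}$ for $a_i$ causes no cancellation. It renames the vertices $a_i$ and $a_i^{-1}$ as $q_i^{-1}$ and $p_i^{-1}$, and it joins them by the new path with vertices
$$q_i^{-1},\quad p_i,\quad q_i,\quad p_i^{-1}$$
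(each edge of which occurs twice). Hence $c$, as a word in $X$, is cyclically reduced and has 2-connected Whitehead graph.

Call a reduced word in $F$ *admissible* if it has no subword $\tau c^l\tau^{-1}$ with $l\ne0$. By Lemma 3.1, every finite segment of the axis of a primitive element is labelled by an admissible word.

Write $\|v\|$ for word length in $F$. Orbit maps are Lipschitz, so it suffices to find $\lambda,\mu>0$ such that
$$|\rho(v)|\ge\lambda\|v\|-\mu\qquad\text{for all admissible }v. \tag{8.1}$$

### A normal form

Let $v$ be admissible. Cut $v$ at its letters $\tau^{\pm1}$. Write each remaining piece as a product of elements of $H$ and of the groups $P_i$, using as few factors from the $P_i$ as possible. This gives
$$v=h_0z_1h_1\cdots z_mh_m,$$
where $h_l\in H$, and each $z_l$ is either a letter $\tau^{\pm1}$ of $v$ or an element of some $P_i$.

By minimality, a factor $z_l\in P_i$ does not lie in $\langle a_i\rangle$. Moving powers of $a_i$ from $z_l$ into its two neighbours, we arrange that $k_i^{-1}\rho(z_l)k_i\in\Xi_P$. This does not change the number of factors.

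In every case we now have $\rho(z_l)=k_{\alpha_l}\xi_lk_{\beta_l}^{-1}$ with $\xi_l\in\Xi$, as follows.

| $z_l$ | $\alpha_l$ | $\xi_l$ | $\beta_l$ |
|---|---|---|---|
| $\tau$ | $0$ | $t$ | $*$ |
| $\tau^{-1}$ | $*$ | $t^{-1}$ | $0$ |
| in $P_i$ | $i$ | in $\Xi_P$ | $i$ |

Put $\beta_0=\alpha_{m+1}=*$ and $g_l=k_{\beta_l}^{-1}h_lk_{\alpha_{l+1}}\in K$. Then
$$\rho(v)=g_0\xi_1g_1\cdots\xi_mg_m. \tag{8.2}$$

Suppose that $0<l<m$ and $|g_l|<R$. By Proposition 7.2(3), $\beta_l=\alpha_{l+1}$ and $g_l\in J_{\beta_l}$. There are three cases.

- **$\beta_l=i\ge1$.** Then $z_l,z_{l+1}\in P_i$ and $h_l\in\langle a_i\rangle\le P_i$. These three factors can be combined into one, contradicting minimality.
- **$\beta_l=*$.** Then $z_l=\tau$, $z_{l+1}=\tau^{-1}$ and $h_l\in H\cap B=\langle c\rangle$. This is impossible, since $v$ is reduced and admissible.
- **$\beta_l=0$.** Then $z_l=\tau^{-1}$, $z_{l+1}=\tau$ and $g_l\in A$. Since $v$ is reduced, $g_l\ne1$. So $\xi_lg_l\xi_{l+1}=t^{-1}g_lt\in\Xi$.

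Only the third case occurs. It cannot occur at both $l$ and $l+1$, since $z_{l+1}$ would have to be both $\tau$ and $\tau^{-1}$. We can therefore replace each such block $\xi_lg_l\xi_{l+1}$ in (8.2) by a single element of $\Xi$. This gives
$$\rho(v)=g_0'\xi_1'g_1'\cdots\xi'_{m'}g'_{m'}, \tag{8.3}$$
with $\xi_l'\in\Xi$, $g_l'\in K$, and $|g_l'|\ge R$ for $0<l<m'$.

### The estimate

Put
$$\mathcal L=\sum|g_l|+\sum|\xi_l|+m,\qquad \mathcal L'=\sum|g_l'|+\sum|\xi_l'|+m'.$$

The group $P$ is convex cocompact, and so is $H$ by (F3). There are only finitely many $k_\alpha$. Hence $\|h_l\|$ and $\|z_l\|$ are bounded by a fixed multiple of $|g_l|+1$ and of $|\xi_l|+1$, respectively. So
$$\|v\|\le M(\mathcal L+1)$$
for a constant $M$ independent of $v$.

For each merged block we have
$$|t^{-1}|+|g_l|+|t|+2\le(4|t|+2)\big(|t^{-1}g_lt|+1\big).$$
Hence $\mathcal L\le(4|t|+2)\mathcal L'$. Applying Lemma 4.3 to (8.3), we conclude that
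$$|\rho(v)|\ \ge\ \tfrac12\mathcal L'-R\ \ge\ \frac{\|v\|/M-1}{2(4|t|+2)}-R .$$

This is (8.1). Thus $\rho:F_n\to G$ is a primitive-stable epimorphism, and Theorem A is proved. ∎
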